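# Maslov's class K modulo an arbitrary theory: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiuk proved that Maslov's class $\overline K$ with one equivalence relation has the finite model property and is 2‑NExpTime‑complete. We determine the complexity of $\overline K$ modulo every finitely axiomatised equality-free relational theory, with relations of any arity. The answer depends on one invariant, the depth $d$ of the theory. If $d$ is finite, the finite model property holds and satisfiability is $(d+1)$‑NExpTime‑complete. Otherwise the finite model property fails and satisfiability is undecidable. In particular, $\overline K$ with $d$ nested equivalence relations is $(d+1)$‑NExpTime‑complete, and $\overline K$ with one total preorder is undecidable.

## 1. Introduction

### Previous results

Fiuk, Kieroński and Michielini [5] proved that $\overline K$ and its closure under conjunction, $\overline{DK}$, are NExpTime‑complete and have models of size $2^{O(n\log n)}$.

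The strongest previous result I know on these classes with interpreted relations is due to Fiuk [3]. With one equivalence relation, $\overline{DK}$ has doubly exponential models and is 2‑NExpTime‑complete. With two equivalence relations, or one preorder, it is undecidable. The lower bounds build on Kieroński and Kuusisto [9].

Nested equivalence relations have been treated for two-variable logic [6] and for the equality-free guarded fragment [4]. Neither of these contains $\overline K$.

### Definitions

A *background theory* is a satisfiable equality-free first-order sentence $T$ over a finite relational signature $\tau$. Relation symbols outside $\tau$, and atoms formed with them, are *free*. A sentence of $\overline K[\tau]$ has the prenex form

$$\forall x_1\dots\forall x_k\;Q_{k+1}x_{k+1}\dots Q_mx_m\;\psi .$$

Here $\psi$ is quantifier-free and equality-free, and may contain constants. Every free atom must satisfy one of Maslov's conditions:

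1. it has at most one variable;
2. its variables are exactly $x_1,\dots,x_k$;
3. its variable of largest index is existentially quantified.

The $\tau$-atoms are unrestricted. Let $\overline{DK}[\tau]$ consist of conjunctions of such sentences. The problem $\mathrm{Sat}(T)$ asks, given $\varphi\in\overline{DK}[\tau]$, whether $\varphi\wedge T$ has a model. Length is the number of symbols.

After prenexing, every equality-free sentence whose free symbols are unary lies in $\overline K[\tau]$. In particular, $T$ does.

If $R$ is a preorder, each literal $\pm R(x,y)$ is equivalent to $\exists z\,(R(x,z)\wedge R(z,x)\wedge\pm R(z,y))$; compare [3]. So for equivalence relations and preorders it makes no difference whether $\tau$-atoms must obey Maslov's conditions.

**Definition.** A theory has *depth at most $d$* if there is a number $k$ such that every model admits equivalence relations $E_1\supseteq\dots\supseteq E_d$ and a $k$-colouring with the following property. For each $R\in\tau$, whether $R(a_1,\dots,a_r)$ holds depends only on the colours of the $a_j$ and on which statements $E_i(a_j,a_l)$ hold. The *depth* is the least such $d\ge0$, or $\infty$ if there is none.

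This is an equality-free version of shrub-depth [8]. Write $\exp_0(n)=n$ and $\exp_{i+1}(n)=2^{\exp_i(n)}$.

### New results

**Theorem 1.** *Let $T$ be a background theory of depth $d$.*

**(a)** *If $d<\infty$, then $\mathrm{Sat}(T)$ is $(d+1)$‑NExpTime‑complete. If $\varphi$ has length $n$ and $\varphi\wedge T$ is satisfiable, it has a model of size at most $\exp_{d+1}(O(n))$ when $d\ge1$, and at most $2^{O(n^2)}$ when $d=0$. For $d\ge 1$ this bound is optimal up to the implied constant.*

**(b)** *If $d=\infty$, then $\mathrm{Sat}(T)$ is $\Pi^0_1$‑complete, and some satisfiable $\varphi\wedge T$ has no finite model.*

*The hardness results hold for single constant-free sentences of $\overline K[\tau]$.*

**Corollary 2.** *The following hold for $\overline K$ and $\overline{DK}$ in their ordinary syntax.*

1. *With $d$ nested equivalence relations, satisfiability is $(d+1)$‑NExpTime‑complete. If $d$ is part of the input, it is Tower‑complete.*
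2. *With a preorder whose quotient is a forest with at most $d\ge1$ levels, it is $(d+1)$‑NExpTime‑complete.*
3. *With one total preorder, it is undecidable.*

*The finite model property holds in cases 1 and 2.*

The main theorem of [3] is case 1 with $d=1$. In that case we also reduce the model size from $2^{2^{O(n^2)}}$, which the proof in [3] gives for sentences in normal form, to the optimal $2^{2^{O(n)}}$.

The classification rests on a structure theorem, in which equality is allowed. A *unary expansion* adds finitely many unary predicates. Let $\Theta$ be a theory.

- $\Theta$ *defines a ray* if, in some unary expansion of some model, a formula $s(x,y)$ defines $\{(a_i,a_{i+1}):i\in\mathbb N\}$ for distinct elements $a_i$.
- $\Theta$ *defines $d$-trees* if there are formulas $e_1(x,y),\dots,e_d(x,y)$ with the following property. For every $m$, some unary expansion of some model contains elements $(a_\eta)_{\eta\in[m]^d}$ such that $e_i(a_\eta,a_\nu)$ holds exactly when $\eta$ and $\nu$ agree in their first $i$ coordinates.

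**Theorem 3.** *Let $\Theta$ be a consistent theory in a finite relational signature. If $\Theta$ does not define a ray, then it has finite depth $d$ and defines $d$-trees.*

For classes of finite graphs, the analogous statements are due to Ossona de Mendez, Pilipczuk and Siebertz [10] and, for MSO transductions of trees, to Ganian et al. [8]. Theorem 3 covers all arities, and its proof does not use those results.

Section 2 proves the upper bounds, Section 3 proves Theorem 3, and Section 4 proves the lower bounds.

## 2. Small models

We show that the background of a model can be replaced by any finite structure that is equivalent to it in a pebble game. The construction uses the labelled tournaments and representative game positions introduced in [5].

**Lemma 4** (after [5]). *Given $r\ge1$ roles and $n\ge2$, there is a tournament on a set $V$ of size $r^2(2n)^{3n}$, with a role on each vertex and a label from $[n]$ on each arc, such that the following holds. For every role $\sigma$, every $S\subseteq V$ with $|S|\le n$ and every $\ell:S\to[n]$, some $v\notin S$ of role $\sigma$ has an arc labelled $\ell(u)$ to each $u\in S$.*

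*Proof.* Take $N=r(2n)^{3n}$ vertices of each role. Orient and label all pairs independently and uniformly. There are at most $r(rNn+1)^n$ demands, and each fails with probability at most $e^{-(N-n)(2n)^{-n}}$. The product of these two numbers is less than $1$. ∎

Let $\varphi=\bigwedge_t\varphi_t\in\overline{DK}[\tau]$ have length $n$. Write $k_t,m_t,\psi_t$ for the data of $\varphi_t$. Using dummy quantifiers, we may assume $k_t\ge1$.

For $\mathfrak A\models\varphi$, form $\mathfrak A^\circ$ as follows. Keep the $\tau$-relations and the constants. For each free atom of $\varphi$ with exactly one variable, add the unary predicate that it defines. Then forget the original free relations.

Let $\mathfrak B$ have the same signature as $\mathfrak A^\circ$. An *$n$-system* between them is a nonempty family $\mathcal I$ of finite subsets of $A\times B$ such that:

- **(S1)** $\mathcal I$ is closed under subsets and under adding pairs $(c^{\mathfrak A},c^{\mathfrak B})$ for constants $c$.
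- **(S2)** If $(a_1,b_1),\dots,(a_r,b_r)$ lie in one member of $\mathcal I$, then $\bar a$ and $\bar b$ satisfy the same relations of the signature.
- **(S3)** If $p\in\mathcal I$ and $|p|<n$, then for every $a$ there is $b$, and for every $b$ there is $a$, with $p\cup\{(a,b)\}\in\mathcal I$.

**Theorem 5 (transfer).** *If $\mathfrak A\models\varphi$ and there is an $n$-system between $\mathfrak A^\circ$ and a finite structure $\mathfrak B$, then $\varphi$ has a model of size $(n|B|)^{O(n)}$.*

*Proof.* **Plays and states.** A *play* for $\varphi_t$ is a sequence $(a_1,b_1),\dots,(a_i,b_i)$, with $k_t\le i\le m_t$, whose pairs form a member of $\mathcal I$ and for which

$$\mathfrak A\models Q_{i+1}x_{i+1}\dots Q_{m_t}x_{m_t}\,\psi_t\,[\bar a].$$

Its *state* records:

- $t$, $i$ and $b_1,\dots,b_i$;
- which equalities $a_j=a_l$ and $a_j=c^{\mathfrak A}$ hold;
- the truth values at $\bar a$ of the atoms of $\psi_t$ whose variables are among $x_1,\dots,x_i$.

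There are $(n|B|)^{O(n)}$ states. For each state $\sigma$ that occurs, fix a representative play $(a^\sigma_j,b^\sigma_j)_{j\le i}$.

**The model.** Apply Lemma 4 with these states as roles. The domain of $\mathfrak M$ consists of $V$ and the constant symbols, each naming itself. Define $h:M\to B$ by $h(c)=c^{\mathfrak B}$, and by $h(v)=b_i^\sigma$ if $v$ has a role $\sigma$ of length $i$. Pull back the $\tau$-relations along $h$.

For each $S\subseteq V$ with $|S|\le n$, we choose $f_S:S\to A$ with

$$\{(f_S(u),h(u)):u\in S\}\in\mathcal I. \tag{1}$$

Call $S$ *directed* if some $v\in S$, with role $\sigma$ of length $i$, has an arc to every other $u\in S$, and the labels of these arcs satisfy $\ell(u)<i$ and $b^\sigma_{\ell(u)}=h(u)$. Such a $v$ is unique. In this case put

$$f_S(v)=a_i^\sigma,\qquad f_S(u)=a^\sigma_{\ell(u)}\quad(u\ne v).$$

This satisfies (1) by (S1). If $S$ is not directed, choose any map satisfying (1), using (S3).

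Extend every $f_S$ by $c\mapsto c^{\mathfrak A}$. For a free symbol $R$ and a tuple $\bar u$, let $S$ be the set of entries of $\bar u$ that lie in $V$. Define

$$\mathfrak M\models R(\bar u)\iff |S|\le n\ \text{ and }\ \mathfrak A\models R(f_S(\bar u)).$$

**Verification.** A play *tracks* $(u_1,\dots,u_i)\in M^i$ if:

- **(T1)** $b_j=h(u_j)$ for all $j$, $u_j=u_l$ implies $a_j=a_l$, and $u_j=c$ implies $a_j=c^{\mathfrak A}$;
- **(T2)** each atom of $\psi_t$ with variables among $x_1,\dots,x_i$ has the same value at $\bar u$ in $\mathfrak M$ as at $\bar a$ in $\mathfrak A$.

Whether a play tracks $\bar u$ depends only on its state.

Given (T1), condition (T2) is automatic for $\tau$-atoms, by (S1) and (S2). It is also automatic for free atoms with at most one variable. If such an atom is evaluated on constants only, this is immediate. If it is evaluated at $u_j\in V$, then $f_{\{u_j\}}(u_j)$ and $a_j$ both satisfy the same unary predicates as $h(u_j)$.

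We show that the existential player can keep the assignment tracked throughout the evaluation game for $\varphi_t$ on $\mathfrak M$.

*Initial block.* Given $u_1,\dots,u_{k_t}$, let $S$ be the set of those in $V$. Put $a_j=f_S(u_j)$ and $b_j=h(u_j)$. This is a play because $\mathfrak A\models\varphi_t$, and it satisfies (T1). A free atom with exactly these variables is evaluated using $f_S$, so (T2) holds.

*Universal step.* If $u_{i+1}$ is a constant or an earlier $u_j$, append the corresponding pair. Otherwise use (S3) to append a pair $(a_{i+1},h(u_{i+1}))$. The result is a play satisfying (T1). By Maslov's conditions, every newly evaluated free atom has at most one variable, so (T2) holds.

*Existential step.* Choose a witness $a_{i+1}$ in $\mathfrak A$, and then $b_{i+1}$ by (S3). Let $\sigma$ be the state of the extended play, and switch to its representative. The first $i$ pairs of the representative still track $\bar u$.

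By Lemma 4 there is a new $v$ of role $\sigma$ that has an arc to each entry $u\in V$ of $\bar u$, labelled by an index $j$ with $u_j=u$. Put $u_{i+1}=v$. Then (T1) holds. Consider a free atom with last variable $x_{i+1}$. The set $S$ of its arguments in $V$ is directed by $v$. By (T1), $f_S$ sends each argument $u_j$ to $a_j^\sigma$. So (T2) holds.

When $i=m_t$, condition (T2) gives $\mathfrak M\models\psi_t[\bar u]$. Hence $\mathfrak M\models\varphi$. ∎

**Proposition 6.** *If $T$ has depth at most $d<\infty$, then the upper bounds on model size in Theorem 1(a) hold, and $\mathrm{Sat}(T)$ is in $(d+1)$‑NExpTime.*

*Proof.* Add $T$ to $\varphi$ as a conjunct, and let $\mathfrak A\models\varphi$. Take $E_1,\dots,E_d$ and a colouring as in the definition of depth. Refine the colouring by the unary predicates of $\mathfrak A^\circ$, obtaining $2^{O(n)}$ colours.

Form a tree with a root at level $0$, the $E_i$-classes at level $i$, and the elements at level $d+1$. We prune it in the standard way (compare [7]). The *type* of a leaf is its colour. The type of an inner node records how many children of each type it has, with counts truncated at $2n$. If $t_i$ is the number of types at level $i$, then $t_{d+1}=2^{O(n)}$ and $t_i\le(2n+1)^{t_{i+1}}$.

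Work down from the root. At each retained node, retain $2n$ children of each type, or all of them if there are fewer. Include all constants and their ancestors. Retained nodes keep their types. The substructure $\mathfrak B$ of $\mathfrak A^\circ$ on the retained leaves has size at most

$$\prod_{i=1}^{d+1}2n\,t_i\le\exp_{d+1}(O(n)).$$

Let $\mathcal I$ consist of those $p\subseteq A\times B$ that extend to a type-preserving isomorphism between finite ancestor-closed subtrees of the two trees, defined on the root and fixing all constants. Then (S1) and (S2) hold.

For (S3), take the smallest such subtrees. They have fewer than $2n$ nodes on each level. Follow the branch of the new element from the root. When an unmatched node is reached, fewer than $2n$ of its siblings are matched. So the truncated counts supply an unmatched child of the same type on the other side.

Theorem 5 now gives the size bounds. A model of size $N$ can be guessed and checked in time $N^{O(n)}$. ∎

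## 3. Proof of the structure theorem

Assume throughout this section that $\Theta$ does not define a ray.

### 3.1 Tools from stability theory

We use the following published facts.

**(F1)** [1; see also 13] Suppose that no formula $\theta(x,y)$ linearly orders an infinite set of elements in a unary expansion of a model of a complete theory. Then the theory is *monadically stable*: all unary expansions of its models are stable.

**(F2)** [14] In a stable theory, forking independence $\perp$ satisfies invariance, finite character, symmetry, monotonicity (also in the base), transitivity and extension. Over a model $M$, types are stationary, and $\bar a\perp_M\bar b$ holds exactly when $\mathrm{tp}(\bar a/M\bar b)$ is finitely satisfiable in $M$. Every type over a set $X$ is definable with parameters from $X$.

**(F3)** [1, 4.2.6; see also 2, §3] Let $M$ be a model of a monadically stable theory. Then $\bar a\perp_M\bar b$ holds exactly when $a_i\perp_M b_j$ for all $i,j$. Moreover, $\not\perp_M$ is an equivalence relation on the elements outside $M$.

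An infinite linear order contains an infinite monotone sequence, and naming that sequence gives a ray. So (F1) applies to every completion of $\Theta$.

Fix a completion with infinite models, and a monster model $\mathbb U$. Until the end of Section 3.3, $M$ denotes a small elementary submodel. For $b\notin M$, let $C_M(b)$ be the $\not\perp_M$-class of $b$. By (F2), it is the union of the $Mb$-definable sets that miss $M$. For $b\in M$, put $C_M(b)=\{b\}$.

### 3.2 Forking classes are definable

A *pair* is a structure $(N,M)$ with $M\prec N\equiv\mathbb U$, where $M$ is named by a unary predicate. Pairs form an elementary class. For a $\tau$-formula $\theta(x,y,\bar z)$, put

$$F_\theta(x,y):=\exists\bar z\in M\,\bigl[\theta(x,y,\bar z)\wedge\forall x'\in M\ \neg\theta(x',y,\bar z)\bigr].$$

For a finite set $\Delta$, put $F_\Delta=\bigvee_{\theta\in\Delta}F_\theta$. Then $a\not\perp_M b$ holds exactly when some $F_\theta(a,b)$ holds. The truth of $F_\theta(a,b)$ is unchanged when $N$ is replaced by an elementary extension.

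**Lemma 7.** *There is a finite $\Delta$ such that $a\not\perp_M b\iff F_\Delta(a,b)$ for all $M,a,b$.*

The proof first expresses forking as connectivity in a graph, an idea developed in [11].

*Proof.* **Step 1: replacement.** Suppose that $\bar a$ and $\bar a'$ have the same type over $M$, and that $F_\theta(u,v)$ fails for all $\theta$, all $u\in\bar a\bar a'$ and all $v\in\bar b$. By (F3) and stationarity,

$$\alpha(\bar a,\bar b)\leftrightarrow\alpha(\bar a',\bar b)\qquad\text{for every atomic }\alpha. \tag{2}$$

The hypotheses form a set of formulas in the language of pairs, and there are finitely many atomic formulas up to renaming. By compactness, it suffices that the $F_\theta$ fail for $\theta$ in a fixed finite set $\Gamma$.

In any pair, let $G$ be the graph joining distinct $x,y$ when $F_\Gamma(x,y)\vee F_\Gamma(y,x)$. Then (2) holds whenever $\bar a,\bar a'$ have the same type over $M$ and no component of $G$ meets both $\bar a\bar a'$ and $\bar b$.

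**Step 2: in $(\mathbb U,M)$, dependent elements are connected in $G$.** Let $a\notin M$, let $X\subseteq C_M(a)$ be its component, and let $b\notin X$. We show that $a\perp_M b$.

For each finite $W$, extension gives $g\in\mathrm{Aut}(\mathbb U/M)$ with $ga\perp_M W$. Then $gX$ is a component missing $W$. Choose $g$ for $W=\{a,b\}$. Let $\pi$ be the permutation that acts as $g$ on $X$, as $g^{-1}$ on $gX$, and as the identity elsewhere.

Take $\bar u$ in $X$, $\bar v$ in $gX$, and $\bar w$ outside both. Choose $g'$ as above for $W=\{a,ga\}\cup\bar w$. For atomic $\alpha$, three applications of Step 1 give

$$\alpha(\bar u,\bar v,\bar w)\iff\alpha(g'\bar u,\bar v,\bar w)\iff\alpha(g'\bar u,g^{-1}\bar v,\bar w)\iff\alpha(g\bar u,g^{-1}\bar v,\bar w).$$

So $\pi$ is an automorphism. It fixes $Mb$ and sends $a$ to $ga$. Since $ga\perp_M b$, we get $a\perp_M b$.

**Step 3: bounded diameter.** The components of $G$ have diameter at most some $D$, uniformly over all pairs. Otherwise, by compactness, some pair contains an infinite induced path $a_0,a_1,\dots$. Three predicates marking its indices modulo $3$ would then define a ray.

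In every pair, the formula "$x,y\notin M$ and $\mathrm{dist}_G(x,y)\le D$" implies $x\not\perp_M y$, by (F3). So it implies the infinite disjunction of all $F_\theta(x,y)$. By compactness it implies $F_\Delta(x,y)$ for some finite $\Delta$. Step 2 shows that this $\Delta$ works. ∎

**Lemma 8.** *The set $C_M(b)$ is definable over $Mb$.*

*Proof.* Assume $b\notin M$ and write $C=C_M(b)$. To the complete theory of $\mathbb U$ with constants for $Mb$, add a unary predicate $P$ and axioms saying:

1. $P$ contains $M$ and is an elementary $\tau$-substructure;
2. $P$ is disjoint from every $Mb$-definable set that misses $M$;
3. every $x\notin P$ satisfies $F_\Delta(x,b)$, computed with $P$ in place of $M$.

We claim that in every model $N\supseteq Mb$, the unique solution is $P=N\setminus C$. Beth's definability theorem then proves the lemma.

Let $P$ be a solution. Axiom 2 says that $P\cap C=\emptyset$. Suppose that $x\in N$ lies outside $P\cup C$. Then $b\perp_M Px$ by (F3), so $b\perp_P x$. This contradicts axiom 3. Hence $P=N\setminus C$.

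Conversely, let $P=N\setminus C$. Axiom 2 is clear, and $C\perp_M P$ by (F3). So any formula over $P$ with a solution in $C$ has one in $M$, and the Tarski–Vaught test gives axiom 1. If some $x\in C$ had $b\perp_P x$, transitivity would give $b\perp_M x$, which is false. Lemma 7, applied over $P$, now gives axiom 3. ∎

### 3.3 Splittings

Let $E$ be an equivalence relation on a model $N$, definable with parameters. A formula with parameters is *$E$-local* if it holds only of tuples contained in a single $E$-class.

Call $E$ a *splitting* if every relation of $\tau$ is equivalent to a Boolean combination of $E$-local formulas, each in some of its variables. Call $E$ a *$q$-splitting* if $E$ and these Boolean combinations can each be written with at most $q$ symbols. We always take $q$ large enough that the one-class relation is a $q$-splitting.

**Lemma 9.** *For all $M$ and $b$, there is an $M$-definable splitting of $\mathbb U$ in which the class of $b$ is $C_M(b)$.*

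*Proof.* If $b\in M$, take the classes $\{b\}$ and $\mathbb U\setminus\{b\}$. This is a splitting, by a case distinction on which arguments equal $b$.

Otherwise let $p=\mathrm{tp}(b/M)$. By Lemma 8 there is an $M$-definable family $(C_y)$ with $C_y=C_M(y)$ for all $y\models p$. For realisations of $p$, these sets are pairwise equal or disjoint. By compactness, the same holds for $y$ ranging over some definable set $U\in p$.

Fix $R\in\tau$ and a partition of its argument places into $\bar x_1,\dots,\bar x_s,\bar z$, where $\bar z$ may be empty. Consider the following type-definable condition over $M$:

$$y_1,\dots,y_s\models p,\qquad\text{the }C_{y_i}\text{ are disjoint},\qquad\bar x_i\subseteq C_{y_i},\qquad\bar z\cap\textstyle\bigcup_iC_{y_i}=\emptyset. \tag{3}$$

Under (3), the tuples $\bar x_1,\dots,\bar x_s,\bar z$ are independent over $M$, by (F3). By stationarity, their separate types over $M$ determine the value of $R$. By compactness, $R$ is equivalent under (3) to a Boolean combination of formulas over $M$, each involving only one of these tuples. By compactness again, the equivalence persists when $y_i\models p$ is weakened to $y_i\in U$, for a small enough $U\in p$. One $U$ serves all the finitely many cases.

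Let the classes of $E$ be the nonempty sets $C_y$ with $y\in U$, together with the complement of their union. Distinguish cases according to which arguments of $R$ are $E$-equivalent and which lie in that complement. These tests are local. In each case use the Boolean combination above, making each constituent local by conjoining the statement that its variables are $E$-equivalent. So $E$ is a splitting. ∎

A set $X\subseteq N$ has *$q$-height at most $0$* if $|X|\le1$. It has *$q$-height at most $h+1$* if there is a $q$-splitting $E$ of $N$ such that every set $X\cap[y]_E$ has $q$-height at most $h$. It has *finite height* if this holds for some $q$ and $h$.

These conditions pass to subsets and to larger $q$ and $h$. For fixed $q,h$ and a definable family $X_{\bar y}$, the condition is first-order in $\bar y$, without new parameters. Indeed, there are finitely many shapes of formulas of length at most $q$, and we can quantify over their parameters.

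**Lemma 10.** *There is $q$ such that every model of $\Theta$ has $q$-height at most $q$.*

*Proof.* We first prove a claim: if an $M$-definable set $X\subseteq\mathbb U$ does not have finite height, then for some $b$, neither does $X\cap C_M(b)$.

Suppose otherwise. For each $b$, take $E_b$ from Lemma 9, and choose $q_b,h_b$ such that $X\cap C_M(b)$ has $q_b$-height at most $h_b$. The set

$$U_b=\{y: X\cap[y]_{E_b}\text{ has }q_b\text{-height at most }h_b\}$$

is $M$-definable and contains $b$. By saturation, finitely many sets $U_{b_1},\dots,U_{b_r}$ cover $\mathbb U$. Split $X$ successively by $E_{b_1},\dots,E_{b_r}$. Each resulting part lies in some $X\cap[y]_{E_{b_j}}$ with $y\in U_{b_j}$. So $X$ has $q$-height at most $r+\max_j h_{b_j}$ for a suitable $q$. This proves the claim.

Now suppose that $X_0=\mathbb U$ does not have finite height. Using the claim and Lemma 8, build $M_0\prec M_1\prec\cdots$ and $b_i\in M_{i+1}$ such that

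$$X_{i+1}=X_i\cap C_{M_i}(b_i)$$

is $M_{i+1}$-definable and does not have finite height. Then $b_i\notin M_i$, since otherwise $|X_{i+1}|\le1$.

By saturation, choose $a\in\bigcap_iX_i$. Lemma 7 gives $\theta_i\in\Delta$ and $\bar m_i$ in $M_i$ such that $\theta_i(x,b_i,\bar m_i)$ holds of $a$ but of no element of $M_i$. By elementarity, some $a_j\in M_j$ satisfies these formulas for all $i<j$. Thus

$$\theta_i(a_j,b_i,\bar m_i)\iff i<j.$$

Since $\Delta$ is finite, infinitely many $\theta_i$ coincide. That formula has the order property, contradicting stability.

So every infinite model of $\Theta$ has finite height. Every finite model does too, since equality is a splitting once all elements are used as parameters. Hence every model satisfies one of the sentences "the universe has $q$-height at most $q$". By compactness, one $q$ serves all models. ∎

### 3.4 From splittings to trees

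Fix $q$ from Lemma 10. Each $N\models\Theta$ has successively finer partitions $\mathcal P_0=\{N\},\mathcal P_1,\dots,\mathcal P_q$, the last into singletons. Each part $X\in\mathcal P_i$ with $i<q$ is divided by a $q$-splitting $E_X$ of $N$. We regard the parts, tagged with their levels, as the nodes of a tree.

**Lemma 11.**

**(a)** *These partitions, with a bounded number of colours, witness that $\Theta$ has depth at most $q$.*

**(b)** *They are defined in a unary expansion of $N$ by formulas independent of $N$.*

*Proof.* (a) We first show that for every $s$ there is $s'$ with the following property. For any $q$-splitting $E$, every formula of length at most $s$, with parameters, is equivalent to a Boolean combination of $E$-local formulas of total length at most $s'$.

Equip $N$ with the relation $E$ and the local relations that witness the splitting. This structure is the disjoint union of its $E$-classes, and it defines the $\tau$-relations without quantifiers. Play the Ehrenfeucht–Fraïssé game class by class. This shows that, within this structure, the rank-$s$ type of a tuple is determined by its $E$-pattern and by the rank-$s$ types of its pieces inside their classes. These data are expressed by boundedly many local formulas of bounded length. Substituting parameters preserves locality, so the property follows.

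Say that a colouring of a node $X$ *determines* a relation on $X$ if membership depends only on colours and on which entries share a part of which $\mathcal P_j$. We prove by downward induction on $i$ that, for $X\in\mathcal P_i$, the restriction to $X$ of any formula of length at most $s$, with parameters, is determined by a colouring with at most $k(i,s)$ colours.

For $i=q$ this is trivial. For $i<q$, write the formula as a Boolean combination of at most $s'$ formulas $\lambda$ that are $E_X$-local. On each child of $X$, induction gives a colouring for each $\lambda$, and a finite table for reading off $\lambda$ from colours and patterns. Colour each element by all these colours and tables for its child. On a tuple that meets several children, $\lambda$ is false. On any other tuple, its value can be read from the recorded table. This completes the induction.

Apply the case $i=0$ to the relations of $\tau$.

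(b) By definability of types, $E_X\cap X^2$ is the restriction to $X$ of a formula with parameters from $X$. (In finite models this is trivial.) By compactness, using a predicate for $X$, finitely many such formulas suffice for all models of $\Theta$, all subsets $X$ and all $q$-splittings.

At each level, add unary predicates recording on each element which formula its part uses. For each $j$, add a predicate marking the $j$th parameter of every part on that level. Once $\mathcal P_i$ is defined, the parameters of a part can be recovered as the marked elements inside it. So $\mathcal P_{i+1}$ is defined as well. ∎

*Proof of Theorem 3.* By Lemma 11(a), the depth $d$ is finite. If $d=0$, nothing remains to prove. Let $d\ge1$ and fix $m\ge2$.

Assign ranks to the nodes of each tree. Leaves have rank $0$. If the largest rank among the children of a node is $j$, the node has rank $j+1$ when at least $m$ children have rank $j$, and rank $j$ otherwise.

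We claim that in some model the root has rank at least $d$. Suppose not. Call an edge *dropping* if the child has smaller rank than its parent. Each branch has at most $d-1$ dropping edges, and each node has fewer than $m$ non-dropping edges to its children. At each node, label the non-dropping edges with distinct numbers from $[m-1]$, and label the dropping edges $0$. Add to the colour of each element the word of labels on its branch.

Let $v_0(x)$ be the root. Let $v_i(x)$ be the lower end of the $i$th dropping edge on the branch of $x$, or $v_{i-1}(x)$ if there is no such edge. The relations

$$E'_i(x,y)\iff v_i(x)=v_i(y)\qquad(0\le i\le d-1)$$

are nested equivalence relations, and $E'_0$ has one class. Two elements share a part of $\mathcal P_j$ exactly when their words agree in the first $j$ letters and they are $E'_i$-equivalent, where $i$ is the number of zeros among those letters. By Lemma 11(a), $\Theta$ has depth at most $d-1$. This contradiction proves the claim.

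A node of rank $j\ge1$ has a descendant, possibly itself, with $m$ children of rank $j-1$. To find it, descend through nodes of rank $j$ for as long as possible. Starting from a root of rank at least $d$, choose $m$ such children, and repeat below each of them, for $d$ rounds in all. Finally choose a leaf below each resulting node. This gives elements $(a_\eta)_{\eta\in[m]^d}$.

Use unary predicates to record the level $\ell_i(a_\eta)\le q$ of the node chosen in round $i$ on the branch of $a_\eta$. Let $e_i(x,y)$ say that $x$ and $y$ share a part of $\mathcal P_{\ell_i(x)}$. By Lemma 11(b), these formulas are independent of $m$. They define $d$-trees. ∎

## 4. Lower bounds

Let $T$ be a background theory. Let $x\approx y$ be the equality-free formula saying that replacing $x$ by $y$ in any one argument place of any $\tau$-relation never changes its truth value. This is a congruence, and taking the quotient preserves equality-free formulas. Put

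$$\Theta_T=T\wedge\forall x\forall y\,(x\approx y\to x=y).$$

Then $\Theta_T$ is consistent. It has the same depth as $T$, because colourings and equivalence relations pull back along quotient maps. In unary expansions of models of $\Theta_T$, equality can be replaced by $\approx$. So formulas defining a ray or $d$-trees for $\Theta_T$ may be taken equality-free.

**Lemma 12.** *If $\Theta_T$ defines a ray, then $\mathrm{Sat}(T)$ is $\Pi^0_1$‑hard.*

*Proof.* We reduce from non-halting of deterministic two-counter machines started at $(0,0)$. Let $s(x,y)$ define the ray. Take a unary symbol $Z$, and a binary symbol $R_p$ for each machine state $p$. Use the sentences

$$\forall xy\,\bigl(s(x,y)\to\neg Z(y)\bigr), \tag{4}$$

$$\forall xyz\,\Bigl(s(y,x)\wedge s(z,x)\to\bigl[(Z(y)\to Z(z))\wedge\forall u\,(s(u,y)\to s(u,z))\bigr]\Bigr), \tag{5}$$

$$\exists xy\,\bigl(Z(x)\wedge Z(y)\wedge R_{\rm start}(x,y)\bigr),\qquad\forall xy\,\neg R_{\rm halt}(x,y).$$

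If state $p$ increments the first counter and goes to $p'$, add

$$\forall xy\,\bigl(R_p(x,y)\to\exists z\,(s(x,z)\wedge R_{p'}(z,y))\bigr).$$

If $p$ goes to $p'$ when the first counter is zero, and otherwise decrements it and goes to $p''$, add

$$\forall xy\,\Bigl(R_p(x,y)\to\bigl[Z(x)\wedge R_{p'}(x,y)\bigr]\vee\bigl[\neg Z(x)\wedge\exists z\,(s(z,x)\wedge R_{p''}(z,y))\bigr]\Bigr).$$

Treat the second counter symmetrically. The instruction sentences and the halting sentence can share the block $\forall xy$. Then the whole conjunction prenexes to one sentence of $\overline K[\tau]$.

If the machine does not halt, take the expansion containing the ray. Put $Z=\{a_0\}$, and let $R_p(a_i,a_j)$ hold when the configuration $(p,i,j)$ is reached. This is a model.

Conversely, take any model. Say that $x$ *represents* $i$ if some $s$-walk of length $i$ leads from $Z$ to $x$. By (4), a representative of $i$ satisfies $Z$ exactly when $i=0$. Every successor of a representative of $i$ represents $i+1$. By (5), every predecessor of a representative of $i+1$ represents $i$. By induction along the run, each reached configuration $(p,i,j)$ yields $R_p(x,y)$ for some representatives $x,y$ of $i,j$. So the machine never halts. ∎

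The next proof uses Stockmeyer-style nested counters, as in [3, 4, 9].

**Lemma 13.** *If $\Theta_T$ defines $d$-trees, then $\mathrm{Sat}(T)$ is $(d+1)$‑NExpTime‑hard. Moreover, there are sentences $\varphi_n$ of length $O(n)$ such that $\varphi_n\wedge T$ is satisfiable, but only in models with at least $\exp_{d+1}(n)$ elements.*

*Proof.* We first work with nested equivalence relations $E_1\supseteq\dots\supseteq E_d$ and unary predicates.

**Counters.** Let $v_0(x)<2^n$ be encoded in binary by $n$ unary predicates. For $1\le i\le d$, take a unary predicate $B_i$. Define $v_i(x)<\exp_{i+1}(n)$ by letting its $j$th bit be $1$ exactly when

$$\exists y\,\bigl(E_{d+1-i}(x,y)\wedge B_i(y)\wedge v_{i-1}(y)=j\bigr).$$

Define a second top-level counter $v'_d$ in the same way, using a predicate $B'_d$. If $d=0$, use $n$ further predicates instead.

For each counter we need formulas for "zero", "maximal", "equal" and "successor". One number is the successor of another exactly when:

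- the old number is not maximal;
- bit $0$ changes;
- for each $j$, bit $j+1$ changes if and only if bit $j$ changes from $1$ to $0$.

So the four formulas for $v_0$ have length $O(n)$. If all values of $v_{i-1}$ occur, we can quantify over bit positions of $v_i$ by quantifying over elements. The formulas for $v_i$ then use a bounded number of those for $v_{i-1}$. All the formulas therefore have length $2^{O(d)}n$.

The *counter axioms* say, for each counter, that zero occurs and that every non-maximal value that occurs has a successor. By induction on $i$, they force all values to occur. So every model has at least $\exp_{d+1}(n)$ elements.

The axioms have a finite model. A level-$0$ block is a single element. A level-$i$ block with a prescribed value is an $E_{d+1-i}$-class made of one level-$(i-1)$ block of each value, with $B_i$ marking the required bits. Take one level-$d$ block for each pair of values of $(v_d,v'_d)$.

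**Tiling.** It is $(d+1)$‑NExpTime‑complete to decide whether a given tile system, with prescribed corner tiles, tiles the square of side $\exp_{d+1}(n)$, for $n$ in unary. Regard $(v_d,v'_d)$ as coordinates and tiles as unary predicates. Let $\chi$ consist of the counter axioms and the following statements:

- every pair of coordinates occurs, that is, $\forall xy\exists z\,(v_d(z)=v_d(x)\wedge v'_d(z)=v'_d(y))$;
- each element has exactly one tile, determined by its coordinates;
- the adjacency and corner constraints hold.

If a tiling exists, $\chi$ has a finite model. Any model of $\chi$ gives a tiling.

**Passing to $T$.** Relativise $\chi$ to a new unary predicate $D$, and replace each $E_i$ by $e_i$. Add the statements that $D$ is nonempty and that the $e_i$ are nested equivalence relations on $D$. The resulting sentence $\chi^*$ has only unary free symbols, so it lies in $\overline K[\tau]$. Every model of $\chi^*$ yields a model of $\chi$.

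Conversely, let $\mathfrak G$ be a finite model of $\chi$, and let $m=|G|$. Choose $g:G\to[m]^d$ such that $E_i$ corresponds to agreement in the first $i$ coordinates. Take an expansion containing $(a_\eta)_{\eta\in[m]^d}$. For each $u\in G$, add a duplicate of $a_{g(u)}$, and pull back all relations along the map sending duplicates to their originals. This preserves equality-free formulas, including $T$ and the $e_i$. Let $D$ be the set of duplicates, carrying the unary predicates of $\mathfrak G$. This is a model of $\chi^*\wedge T$.

The same translation, applied to the counter axioms alone, gives $\varphi_n$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Suppose that $d<\infty$. Proposition 6 gives the upper bounds. In particular $\mathrm{Sat}(T)$ is decidable, so by Lemma 12, $\Theta_T$ does not define a ray. By Theorem 3 it defines $d$-trees. Lemma 13 gives the matching lower bounds on complexity and model size.

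Suppose that $d=\infty$. By Theorem 3, $\Theta_T$ defines a ray, so $\mathrm{Sat}(T)$ is $\Pi^0_1$‑hard by Lemma 12. It lies in $\Pi^0_1$ by the completeness theorem. If the finite model property held, $\mathrm{Sat}(T)$ would also be recursively enumerable, and hence decidable. ∎

*Proof of Corollary 2.* All the background relations are preorders, so the rewriting in Section 1 gives the ordinary syntax.

1. The theory of $d$ nested equivalence relations has depth at most $d$, and its models $[m]^d$ give $d$-trees. Apply Proposition 6 and Lemma 13. If $d$ is part of the input, the proof of Proposition 6 bounds the model size by a tower of height linear in the input length. The reduction in Lemma 13 takes time elementary in $d$ and the size of the tiling instance. So the problem is Tower‑complete under elementary reductions [12].

2. Colour each element by its level in the forest. Let $E_i$ relate elements with the same ancestor class at level $i$, where an element of smaller level uses its own class. Then $x\le y$ holds exactly when the level $i$ of $x$ is at most that of $y$ and $E_i(x,y)$ holds. So the depth is at most $d$. The leaves of the full $m$-branching forests give $d$-trees. Apply Proposition 6 and Lemma 13.

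3. For the theory $T$ of total preorders, $(\mathbb N,\le)$ is a model of $\Theta_T$, and its successor relation is a definable ray. Apply Lemma 12. ∎
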